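\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\tp}{\mathsf T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Rearrangement for long-range periodic operators]
{Sharp Rearrangement Inequalities for Asymmetric Long-Range Operators
on Periodic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
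X.~Liang proved that the bell-shaped order of a periodic potential maximizes
the principal eigenvalue of the tilted nearest-neighbor Laplacian on a
cycle. We extend this to every jump kernel, symmetric or not, that is
log-convex on each half-line, and we find all cases of equality.
Log-convexity is necessary and sufficient if the rightward and leftward jumps
may be weighted independently. Among kernels with all exponential moments,
only the nearest-neighbor ones have the property. A continuum limit gives
Nadin's rearrangement theorem for nonlocal dispersal. In higher dimensions,
when some transverse period is at least six, Steiner rearrangement along an
axis is monotone for all potentials exactly when the tilt is orthogonal to
that axis. The main tool is a polarization inequality for operators that a
reflection turns into their transposes.
\end{abstract}

\maketitle

\section{Introduction}

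\subsection{Optimal orders beyond nearest neighbors}

How should a fixed list of growth rates be placed in a periodic habitat so
that a population invades as fast as possible? The speed is computed from
exponentially tilted operators. These are not symmetric, so the Rayleigh
quotient gives no answer.

Let \(\T_N=\Z/N\Z\) with \(N\geq4\), and let
\(K:\Z\setminus\{0\}\to[0,\infty)\) be a summable jump kernel. A tilt
\(p\in\R\) is \emph{admissible} if \(K_p(n):=K(n)e^{-pn}\) is summable. For
a potential \(V:\T_N\to\R\), consider
\begin{equation}\label{eq:operator}
 (\cL_{p,V}u)_j=\sum_{n\neq0}K(n)\bigl(e^{-pn}u_{j+n}-u_j\bigr)+V_ju_j,
 \qquad j\in\T_N .
\end{equation}
This is a Metzler matrix: its off-diagonal entries are nonnegative. Its
principal eigenvalue \(\Lambda_p(V)\) is the largest real part of an
eigenvalue. List the sites of \(\T_N\) as
\begin{equation}\label{eq:list}
 z_1,z_2,\ldots,z_N=0,\,1,\,-1,\,2,\,-2,\ldots .
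\end{equation}
The \emph{bell-shaped rearrangement} \(V^\#\) carries the \(i\)th largest
value of \(V\) at \(z_i\). We say that \(K\) has the \emph{bell property} if
\(\Lambda_p(V^\#)\geq\Lambda_p(V)\) for all \(N\), all admissible \(p\) and
all \(V\).

We study two problems. Which kernels have the bell property? And for which
tilts does the inequality survive in several dimensions?

\subsection{Local dispersal: the work of Nadin and Liang}

Nadin \cite{Nadin} proved that Schwarz rearrangement of a periodic function
\(\mu\) increases the top eigenvalue of
\(\partial_x^2+2\lambda\partial_x+\lambda^2+\mu\) for every \(\lambda\). In
higher dimensions he gave a counterexample for Steiner symmetrization with
an oblique tilt, and he left open the case of a tilt along a coordinate axis.

Liang \cite{Liang} obtained a saddle-point formula for asymmetric
nearest-neighbor operators on periodic lattices. From it and Supnick's
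theorem \cite{Supnick} he deduced that the kernel \(K(\pm1)=d\), \(K(n)=0\)
for \(|n|\geq2\), has the bell property \cite[Theorem~1.5]{Liang}. His
formula is an edgewise version of the Donsker--Varadhan--Friedland formula
\cite{DV,Friedland}, which already covers all irreducible Metzler matrices.
It is his rearrangement theorem that we improve.

For nearest-neighbor jumps the characteristic polynomial is, up to
normalization and an additive constant, a cyclic semi-regular continuant.
De Luca and Zamboni \cite{DLZ} showed that such a continuant with integer
entries at least two has a unique minimizing order up to reversal. This is a
close precedent for our equality statement in the nearest-neighbor case.
Related ordering problems for birth and death chains are studied in
\cite{HHR,Raposo}. Long jumps without tilt, with a symmetric decreasing
kernel, belong to the classical theory of polarization
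\cite{BaernsteinTaylor,Pruss}. We know of no earlier result that allows both
long jumps and a tilt.

\subsection{Why the flux argument does not extend directly}

Both Nadin and Liang use the fact that a divergence-free nearest-neighbor
flux on a circle is a single number. With long jumps such fluxes form a
space of dimension \((N-1)(N-2)/2\), and there is no scalar reduction.
Classical polarization is not available either. It requires an operator that
commutes with a reflection, whereas a reflection turns the jump part of
\eqref{eq:operator} into its transpose.

Moreover, the inequality can be false. Write \(\cL_{p,V}=A+V\), where
\(A(x,y)=k(y-x)\) is circulant and
\begin{equation}\label{eq:periodized}
 k(t)=\sum_{i\in\Z}K_p(t+iN),\qquad 1\leq t\leq N-1 .
\end{equation}
For \(N=4\), the polynomial \(\det(\lambda-A-V)\) equals a symmetric function
of the \(V_j\) plus
\[
 \bigl(k(1)k(3)-k(2)^2\bigr)(V_0V_2+V_1V_3).
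\]
The bell order minimizes the second factor. It is therefore the best order
when \(k(2)^2<k(1)k(3)\), and the worst when \(k(2)^2>k(1)k(3)\). This
suggests the hypothesis below.

\subsection{Main results}

We call \(K\) \emph{log-convex} if
\[
 K(n)^2\leq K(n-1)K(n+1)\qquad\text{for all }|n|\geq2 .
\]
No relation between the two half-lines is imposed. The class contains all
nearest-neighbor kernels, the Laplace kernels \(q^{|n|}\), the tempered power
laws \(|n|^{-s}e^{-\alpha|n|}\) with \(s\geq0\), and sums of these. We call
\(K\) \emph{one-sided geometric} if it vanishes on one half-line and equals
\(cq^{|n|-1}\) on the other, where \(c\geq0\), \(0\leq q<1\) and \(0^0=1\).

\begin{theorem}[Bell-shaped rearrangement]\label{thm:main}
Let \(K\) be log-convex and \(p\) admissible. For every \(V:\T_N\to\R\),
\[
 \Lambda_p(V^\#)\geq\Lambda_p(V).
\]
If \(K\) is one-sided geometric, equality always holds. For every other
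log-convex \(K\), equality holds only when \(V\) is a rotation or a reflection
of \(V^\#\).
\end{theorem}

Let \(K^+\) and \(K^-\) be the parts of \(K\) on the positive and negative
half-lines.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let \(K\) be a summable kernel.
\begin{enumerate}
\item[(a)] The kernel \(d_+K^++d_-K^-\) has the bell property for all
\(d_+,d_-\geq0\) if and only if \(K\) is log-convex. In particular, a
one-sided kernel has the bell property if and only if it is log-convex.
\item[(b)] If every \(p\in\R\) is admissible, then \(K\) has the bell
property if and only if \(K(n)=0\) for all \(|n|\geq2\).
\end{enumerate}
\end{theorem}

Thus the bell property fails for Gaussian kernels and for every kernel of
finite range at least two. Theorem~\ref{thm:main} also has a continuous form.

\begin{corollary}[Nonlocal dispersal on the line]\label{cor:continuum}
On each of \((0,\infty)\) and \((-\infty,0)\), let \(J\) be either zero or
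positive with convex logarithm. Assume that \(J(z)\) and \(J(z)e^{-pz}\) are
integrable. For \(\mu\in C(\R/\Z)\), let \(\Lambda_p(\mu)\) be the spectral
bound on \(L^2(\R/\Z)\) of
\[
 u\longmapsto\int_\R J(z)\bigl(e^{-pz}u(\cdot+z)-u\bigr)\,dz+\mu u .
\]
Then \(\Lambda_p(\mu^*)\geq\Lambda_p(\mu)\), where \(\mu^*\) is the periodic
Schwarz rearrangement of \(\mu\).
\end{corollary}

Next let \(\T_{\mathbf N}=\prod_{\nu=1}^m\T_{N_\nu}\), with \(m\geq2\) and
all \(N_\nu\geq3\). For \(d>0\) and \(p\in\R^m\), let \(\Lambda_p(V)\) be the
principal eigenvalue of
\begin{equation}\label{eq:multi}
 (\cL_{p,V}u)(x)=d\sum_{\nu=1}^m
 \bigl(e^{-p_\nu}u(x+e_\nu)+e^{p_\nu}u(x-e_\nu)-2u(x)\bigr)+V(x)u(x).
\end{equation}
Here \(V^\#\) denotes the Steiner rearrangement along \(e_1\), which puts
every line parallel to \(e_1\) in bell order.

\begin{theorem}[Higher dimensions]\label{thm:multi}
The following hold for \eqref{eq:multi}.
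\begin{enumerate}
\item[(a)] If \(p_1=0\), then \(\Lambda_p(V^\#)\geq\Lambda_p(V)\) for every
\(V\).
\item[(b)] If \(p_1\neq0\) and \(N_2\geq6\), then
\(\Lambda_p(V^\#)<\Lambda_p(V)\) for some two-valued \(V\).
\item[(c)] If \(p=p_1e_1\), and \(V\) is constant on each line parallel to
\(e_1\) with at most one exception, then \(\Lambda_p(V^\#)\geq\Lambda_p(V)\).
\end{enumerate}
\end{theorem}

Part (a) is an instance of ordinary polarization. Part (b) shows that it
fails as soon as \(p_1\neq0\), however small. Remark~\ref{rem:nadin} answers
Nadin's question on axial tilts in the negative.

\medskip
\noindent\emph{Application to KPP propagation.}
The linearly determined front speeds for \eqref{eq:operator}, and for
\eqref{eq:multi} in a unit direction \(e\), are
\[
 c^*(V)=\inf_{p>0\text{ admissible}}\frac{\Lambda_p(V)}p,
 \qquad
 c_e^*(V)=\inf_{s>0}\frac{\Lambda_{se}(V)}s .
\]
We take these formulas as definitions. For their identification with the
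speeds of nonlinear KPP equations, see \cite{Weinberger,GuoHamel,LiangZhao}.
The condition \(\Lambda_0(V)>0\) means that the population persists; it
allows \(V\) to be negative at some sites.

\begin{corollary}[KPP speeds]\label{cor:speeds}
\leavevmode
\begin{enumerate}
\item[(a)] If \(K\) is log-convex, then \(c^*(V^\#)\geq c^*(V)\) for all
\(V\).
\item[(b)] If \(K\) is even, every tilt is admissible, and \(K(n)>0\) for
some \(n\geq2\), then there are \(N\) and \(V\) with \(\Lambda_0(V)>0\) and
\(c^*(V^\#)<c^*(V)\).
\item[(c)] For \eqref{eq:multi} with \(N_2\geq6\), the inequality
\(c_e^*(V^\#)\geq c_e^*(V)\) holds for all \(V\) with \(\Lambda_0(V)>0\) if
and only if \(e\cdot e_1=0\).
\end{enumerate}
\end{corollary}

\begin{remark}[Scope]
We do not characterize the bell property for a single two-sided kernel
lacking some exponential moment; there we only show that log-convexity is
sufficient. Theorem~\ref{thm:multi}(b) does not cover tori whose transverse
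periods are all at most five. Finally, \cite[Theorem~1.5]{Liang} also
contains an auxiliary inequality for the corrector energy of a fixed
profile. We neither use it nor extend it.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec:four} shows that log-convexity makes certain hitting
probabilities monotone along arcs. Section~\ref{sec:one} turns this into a
single-crossing property of level curves of the eigenvalue, and then into a
polarization inequality, from which the one-dimensional results follow.
Section~\ref{sec:multi} treats higher dimensions.

\medskip
\noindent\emph{Notation.}
For a Metzler matrix \(B\) we write \(\Lambda(B)\) for its principal
eigenvalue, and we use the Perron--Frobenius theory freely. In particular,
\(\Lambda(B)\) is continuous and nondecreasing in the entries, and
\(Bu\geq\lambda u\) with \(u\geq0\), \(u\neq0\), implies
\(\Lambda(B)\geq\lambda\). Potentials are identified with diagonal matrices.

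\section{A four-point inequality and hitting probabilities}\label{sec:four}

Let \(A(x,y)=k(y-x)\) be a circulant Metzler matrix on \(\T_N\). We call
\(A\) \emph{log-convex} if
\begin{equation}\label{eq:lc}
 k(t)^2\leq k(t-1)k(t+1),\qquad 2\leq t\leq N-2 .
\end{equation}
Then either \(k(1),\ldots,k(N-1)\) are all positive, or
\(k(2)=\cdots=k(N-2)=0\). We call \(A\) \emph{nondegenerate} if, in addition,
one of the following holds:
\begin{enumerate}
\item[(P)] \(k(1),\ldots,k(N-1)>0\), and \eqref{eq:lc} is strict at some
\(t=\tau\);
\item[(N)] \(k(1)k(N-1)>0\) and \(k(2)=\cdots=k(N-2)=0\).
\end{enumerate}
A nondegenerate matrix is irreducible, and its transpose is nondegenerate.

Given rates \(Q(x,y)\geq0\) for \(x\neq y\), a function \(g\) is
\emph{harmonic} at \(x\) if \(\sum_{y\neq x}Q(x,y)(g(y)-g(x))=0\). The goal
of this section is the following statement.

\begin{proposition}[Monotone hitting probabilities]\label{prop:hitting}
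Let \(A\) be nondegenerate, let \(w>0\), and put
\(Q(x,y)=A(x,y)w(y)/w(x)\). Let \(x\neq\bar x\), and let \(g\) be the
function with \(g(x)=1\) and \(g(\bar x)=0\) that is harmonic at all other
sites. Then \(g\) is strictly decreasing along each of the two arcs from
\(x\) to \(\bar x\).
\end{proposition}

\subsection{Elimination of sites}

Let \(Q\) be a positive array of rates on a cyclically ordered finite set.
We abbreviate \(Q(x,y)\) to \(Q_{xy}\). For distinct \(a,b,c,d\) in cyclic
order, put
\[
 \Delta(a,b,c,d)=Q_{ad}Q_{bc}-Q_{ac}Q_{bd}.
\]
We say that \(Q\) satisfies the \emph{four-point inequality} if all these
numbers are nonnegative. They are the circular minors of order two, familiar
from planar networks \cite{CIM,Fomin}, but no planarity is assumed here.

\emph{Eliminating} a site \(z\) means passing to the following rates on the
remaining sites:
\[
 Q'_{xy}=Q_{xy}+sQ_{xz}Q_{zy},\qquad s=\Bigl(\sum_{y\neq z}Q_{zy}\Bigr)^{-1}.
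\]
This is a Schur complement of the Markov generator. Hence the rates \(Q_X\)
obtained by eliminating all sites outside a set \(X\) do not depend on the
order of elimination. If \(g\) is harmonic at the eliminated sites and at
\(x\in X\), then \(g|_X\) is harmonic at \(x\) for \(Q_X\).

The next lemma is in the spirit of the theorem of de Bruijn and Erd\H{o}s
\cite{dBE} that log-convexity passes to renewal sequences.

\begin{lemma}\label{lem:elim}
Suppose that \(Q\) satisfies the four-point inequality, and eliminate \(z\).
Then \(\Delta'(a,b,c,d)\geq\Delta(a,b,c,d)\) for all remaining quadruples. If
\(z\) lies between \(b\) and \(c\), and \(\Delta(a,b,z,c)\) and
\(\Delta(b,z,c,d)\) are positive, then \(\Delta'(a,b,c,d)>0\).
\end{lemma}

\begin{proof}
The terms in \(s^2\) cancel, so \(\Delta'(a,b,c,d)=\Delta(a,b,c,d)+sE\) with
\[
 E=Q_{ad}Q_{bz}Q_{zc}+Q_{bc}Q_{az}Q_{zd}
   -Q_{ac}Q_{bz}Q_{zd}-Q_{bd}Q_{az}Q_{zc}.
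\]
According to the arc that contains \(z\), we use one of four identities,
each checked by expanding:
\begin{align*}
 z\in(a,b):&& E&=Q_{bz}\Delta(a,z,c,d)+Q_{az}\Delta(z,b,c,d),\\
 z\in(c,d):&& E&=Q_{zc}\Delta(a,b,z,d)+Q_{zd}\Delta(a,b,c,z),\\
 z\in(b,c):&& Q_{bc}E&=Q_{bz}Q_{zc}\Delta(a,b,c,d)
                       +\Delta(a,b,z,c)\Delta(b,z,c,d),\\
 z\in(d,a):&& Q_{ad}E&=Q_{az}Q_{zd}\Delta(a,b,c,d)
                       +\Delta(a,b,d,z)\Delta(z,a,c,d).
\end{align*}
In each line all quadruples are in cyclic order. Both claims follow.
\end{proof}

Write \(\Delta_X\) for the minors of \(Q_X\).

\begin{lemma}\label{lem:strict}
Let \(Q\) be as in Proposition~\ref{prop:hitting}, in case \textup{(P)}. If
\(a,b,c,d\) are in cyclic order and \(X=\{a,b,c,d\}\), then
\(\Delta_X(a,b,c,d)>0\).
\end{lemma}

\begin{proof}
Represent the sites by integers \(a<b<c<d<a+N\). Before any elimination,
\(\Delta(a,b,c,d)\) has the sign of
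\[
 \log\frac{k(d-a)k(c-b)}{k(c-a)k(d-b)}
 =\sum_{i=0}^{b-a-1}\ \sum_{j=0}^{d-c-1}\ell(c-b+1+i+j),
 \qquad \ell(t)=\log\frac{k(t-1)k(t+1)}{k(t)^2}.
\]
Thus \(\Delta(a,b,c,d)\geq0\), strictly so if \(c-b<\tau<d-a\). By
Lemma~\ref{lem:elim}, every \(Q_X\) satisfies the four-point inequality, and
\(\Delta_X\geq\Delta\).

We claim that \(\Delta_X(a,b,c,d)>0\) whenever \(d-a>\tau\) and
\(X\supset\{a,b,c,d\}\) has no site strictly between \(b\) and \(c\). We use
induction on \(c-b\). The case \(c-b<\tau\) has just been proved. Otherwise
\(c-b\geq\tau\geq2\), so we can pick \(z\) strictly between \(b\) and \(c\).
Since \(c-a>\tau\) and \(d-b>\tau\), the induction hypothesis applies to the
quadruples \((a,b,z,c)\) and \((b,z,c,d)\) in \(X\cup\{z\}\). Eliminating
\(z\) last and using Lemma~\ref{lem:elim} proves the claim.

It remains to treat \(d-a\leq\tau\), in which case \(c-b<\tau\). The change
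of variable \(x\mapsto-x\) replaces \(k(t)\) by \(k(N-t)\) and \(\tau\) by
\(N-\tau\). It turns our minor into that of the quadruple
\((-b,-a,N-d,N-c)\). The last and first entries of this quadruple differ by
\(N-(c-b)>N-\tau\), so the claim applies.
\end{proof}

\subsection{Monotonicity along arcs}

\begin{proof}[Proof of Proposition~\ref{prop:hitting}]
In case (N), harmonicity says that consecutive increments of \(g\) along an
arc are positive multiples of each other. Their sum is \(-1\), so they are
all negative.

In case (P), the maximum principle gives \(0<g<1\) outside \(\{x,\bar x\}\).
Let \(x,y,y',\bar x\) lie in this order on one arc. After reversing the
orientation if necessary, \((y,y',\bar x,x)\) is in cyclic order. Let \(X\)
consist of these four sites. Denote the \(Q_X\)-rates from \(y\) to
\(x,\bar x,y'\) by \(\alpha,\beta,\gamma\), and those from \(y'\) to
\(x,\bar x,y\) by \(\alpha',\beta',\gamma'\). With \(D=g(y)-g(y')\),
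harmonicity at \(y\) and \(y'\) reads
\[
 (\alpha+\beta)g(y)+\gamma D=\alpha,\qquad
 (\alpha'+\beta')g(y')-\gamma'D=\alpha'.
\]
Therefore
\[
 \Bigl(1+\frac\gamma{\alpha+\beta}+\frac{\gamma'}{\alpha'+\beta'}\Bigr)D
 =\frac{\alpha\beta'-\beta\alpha'}{(\alpha+\beta)(\alpha'+\beta')}.
\]
The numerator is \(\Delta_X(y,y',\bar x,x)\), which is positive by
Lemma~\ref{lem:strict}.
\end{proof}

\section{One-dimensional rearrangement and propagation optimization}
\label{sec:one}

\subsection{A single-crossing lemma}

Let \(A\) be nondegenerate. Let \(\phi,\psi\) be positive right and left
eigenvectors of \(A+W\), and put \(\pi=\phi\psi/\ip\phi\psi\). The function
\(W\mapsto\Lambda(A+W)\) is smooth, and
\begin{equation}\label{eq:derivative}
 \frac{\partial\Lambda(A+W)}{\partial W(x)}=\pi(x)>0 .
\end{equation}
Primes will denote the same objects for a second potential \(W'\).

\begin{lemma}[Single crossing]\label{lem:crossing}
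Let \(x=y_0,y_1,\ldots,y_n,y_{n+1}=\bar x\) be an arc of \(\T_N\) with
\(x\neq\bar x\), and let \(0\leq l\leq n\). Suppose that \(W-W'\) is not
identically zero, is nonnegative at \(y_1,\ldots,y_l\), is nonpositive at
\(y_{l+1},\ldots,y_n\), and vanishes at all other sites. If
\(\Lambda(A+W)=\Lambda(A+W')\), then
\[
 \frac{\pi(x)}{\pi(\bar x)}>\frac{\pi'(x)}{\pi'(\bar x)} .
\]
\end{lemma}

\begin{proof}
Let \(\lambda\) be the common eigenvalue. Apply
Proposition~\ref{prop:hitting} to \(A^\tp\) with \(w=\psi'\), and let \(g\)
be the resulting function. Put \(\eta=(\lambda-A^\tp-W')(\psi'g)\). The
equation for \(\psi'\) gives
\[
 \eta(y)=\sum_zA(z,y)\psi'(z)\bigl(g(y)-g(z)\bigr).
\]
Hence \(\eta\) vanishes outside \(\{x,\bar x\}\), and \(\eta(x)>0\). Since
\(\ip\eta{\phi'}=0\), we have
\(C:=\eta(x)\phi'(x)=-\eta(\bar x)\phi'(\bar x)>0\).

Next, \((\lambda-A-W')\phi=(W-W')\phi\). Pairing this with \(\psi'\) gives
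\(\ip{\psi'}{(W-W')\phi}=0\). Pairing it with \(\psi'g\) then gives, for
every constant \(c\),
\[
 C\Bigl(\frac{\phi(x)}{\phi'(x)}-\frac{\phi(\bar x)}{\phi'(\bar x)}\Bigr)
 =\ip\eta\phi
 =\sum_y\bigl(g(y)-c\bigr)\bigl(W(y)-W'(y)\bigr)\psi'(y)\phi(y).
\]
Choose \(c\) with \(g(y_l)>c>g(y_{l+1})\). Since \(g\) is strictly decreasing
along the arc, all terms of the sum are nonnegative and at least one is
positive. Thus \(\phi(x)/\phi(\bar x)>\phi'(x)/\phi'(\bar x)\).

The same argument with \(A^\tp\) in place of \(A\) gives this inequality for
\(\psi\) and \(\psi'\). Multiplying the two proves the lemma.
\end{proof}

\subsection{Polarization}

Fix a reflection \(x\mapsto\bar x=c-x\) of \(\T_N\), and write
\(\bar V(x)=V(\bar x)\). Since \(A(\bar x,\bar y)=A(y,x)\),
\begin{equation}\label{eq:reflection}
 \Lambda(A+\bar V)=\Lambda(A^\tp+V)=\Lambda(A+V).
\end{equation}
The sites moved by the reflection form two mirror-image arcs. Let \(H\) be
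one of them, with consecutive sites \(x_1,\ldots,x_h\). The
\emph{polarization} \(V^H\) equals \(\max(V,\bar V)\) on \(H\) and
\(\min(V,\bar V)\) elsewhere.

\begin{theorem}[Polarization inequality]\label{thm:polar}
If \(A\) is nondegenerate, then \(\Lambda(A+V^H)\geq\Lambda(A+V)\), with
equality only when \(V^H=V\) or \(V^H=\bar V\).
\end{theorem}

\begin{proof}
We prove the statement by induction on \(r\), for all \(V\) such that
\(V(x_i)=V(\bar x_i)\) for every \(i>r\). The case \(r=0\) is trivial, and
the case \(r=h\) is the theorem.

Let \(r\geq1\), and write \(x=x_r\). If \(V(x)=V(\bar x)\), the induction
hypothesis applies. Replacing \(V\) by \(\bar V\) changes neither \(V^H\)
nor the eigenvalue, so we may assume that
\[
 t_0:=\tfrac12\bigl(V(x)-V(\bar x)\bigr)>0 .
\]
We may also assume that \(V^H\neq V\), and we must prove strict inequality.
Put \(\lambda=\Lambda(A+V)\).

For \(u\in\R\) and \(t\geq0\), let \(W_{u,t}\) and \(W'_{u,t}\) be obtained
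from \(V^H\) and \(V\), respectively, by resetting the values at \(x\) and
\(\bar x\) to \(u+t\) and \(u-t\). Their difference is always \(V^H-V\). It
is nonnegative at \(x_{r-1},\ldots,x_1\), nonpositive at
\(\bar x_1,\ldots,\bar x_{r-1}\), and zero elsewhere. These sites lie in this
order on an arc from \(x\) to \(\bar x\), possibly with a fixed site of the
reflection in the middle. So the pair \(W_{u,t},W'_{u,t}\) has the sign
pattern required in Lemma~\ref{lem:crossing}.

For fixed \(t\), the number \(\Lambda(A+W'_{u,t})\) is strictly increasing in
\(u\) and tends to \(+\infty\). It is at most \(\lambda\) for
\(u=V(\bar x)-t\), because then \(W'_{u,t}\leq V\). Hence there is a unique
\(u(t)\) with
\[
 \Lambda(A+W'_{u(t),t})=\lambda .
\]
By \eqref{eq:derivative} and the implicit function theorem, \(u(t)\) is
smooth, with derivative
\(\bigl(\pi'(\bar x)-\pi'(x)\bigr)/\bigl(\pi'(x)+\pi'(\bar x)\bigr)\). Put
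\[
 F(t)=\Lambda(A+W_{u(t),t})-\lambda .
\]
Using \eqref{eq:derivative} again,
\[
 \frac{dF}{dt}
 =2\,\frac{\pi(x)\pi'(\bar x)-\pi(\bar x)\pi'(x)}{\pi'(x)+\pi'(\bar x)} .
\]
By Lemma~\ref{lem:crossing}, \(dF/dt>0\) at every zero of \(F\). Also
\(F(0)\geq0\) by the induction hypothesis, since \(W'_{u,0}\) is symmetric at
all pairs of index at least \(r\) and has polarization \(W_{u,0}\). It follows
that \(F(t)>0\) for all \(t>0\). At \(t=t_0\) the two potentials are \(V^H\)
and \(V\), which completes the induction.
\end{proof}

The passage from polarization to the bell order is standard; compare
\cite{Pruss}.

\begin{lemma}\label{lem:sort}
There is a finite sequence of polarizations, depending only on \(N\), that
turns every \(V\) into \(V^\#\).
\end{lemma}

\begin{proof}
In the notation \eqref{eq:list}, the reflection \(x\mapsto1-x\) exchanges
\(z_{2i-1}\) and \(z_{2i}\), and \(x\mapsto-x\) exchanges \(z_{2i}\) and
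\(z_{2i+1}\). Unpaired sites are fixed. In both cases the earlier members of
the pairs form an arc, which we take as \(H\). Each of the two polarizations
then moves the larger value of every pair to the earlier site. Apply them
alternately. Until \(V(z_1)\geq\cdots\geq V(z_N)\), each round lowers the
number of inversions of this list. So \(\binom N2\) rounds suffice.
\end{proof}

\begin{corollary}\label{cor:circulant}
If \(A\) is a log-convex circulant, then
\(\Lambda(A+V^\#)\geq\Lambda(A+V)\). If \(A\) is nondegenerate, equality holds
exactly when \(V\) is a rotation or a reflection of \(V^\#\).
\end{corollary}

\begin{proof}
For nondegenerate \(A\), apply Theorem~\ref{thm:polar} along the sequence of
Lemma~\ref{lem:sort}. In the case of equality, each step fixes or reflects
the potential. Conversely, rotations and reflections preserve the
eigenvalue by \eqref{eq:reflection}. A general log-convex \(A\) becomes
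nondegenerate when \(\varepsilon>0\) is added to \(k(1)\) and \(k(N-1)\). Let
\(\varepsilon\to0\).
\end{proof}

The inequality is also true for \(N=3\), where every permutation is a
rotation or a reflection.

\subsection{Principal eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:periodized}, \(k=\sum_if_i\), where \(f_i(t)=K_p(t+iN)\) for
\(1\leq t\leq N-1\). Each \(f_i\) satisfies \eqref{eq:lc}. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
 k(t)\leq\sum_i\sqrt{f_i(t-1)f_i(t+1)}\leq\sqrt{k(t-1)k(t+1)}
 \qquad(2\leq t\leq N-2).
\end{equation}
So \(A\) is log-convex, and Corollary~\ref{cor:circulant} gives the
inequality.

We next show that \(K\) is one-sided geometric whenever \(A\) fails to be
nondegenerate. If \(K(n)=0\) for all \(|n|\geq2\), then failure of (N) means
\(K(1)K(-1)=0\), as required. Otherwise \(K\) is positive on a whole
half-line, so \(k>0\), and failure of (P) means that \eqref{eq:CS} is an
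equality for all \(t\). Then \(k\) is geometric, with some ratio \(\rho\),
and every \(f_i\) is a multiple of \(k\).

A summable log-convex sequence is strictly decreasing as long as it is
positive. Hence a nonzero \(f_i\) forces \(\rho<1\) if \(i\geq0\), and
\(\rho>1\) if \(i<0\). So \(K\) lives on one half-line. There the ratios
\(K_p(n+1)/K_p(n)\) are monotone in \(n\) and equal \(\rho\) inside every
block. They are therefore constant, and \(K\) is one-sided geometric.
Corollary~\ref{cor:circulant} now gives the equality statement for all other
kernels.

Finally, let \(K\) be one-sided geometric. After transposing if necessary,
\(K_p(n)=\gamma\rho^{n-1}\) for \(n\geq1\), with \(0\leq\rho<1\). Let \(S\)
be the shift \((Su)_j=u_{j+1}\), and put \(\xi_j=\lambda+\sum_nK(n)-V_j\).
Then \(\lambda-\cL_{p,V}=\xi-\gamma(I-\rho S)^{-1}S\), so
\[
 \det(I-\rho S)\det(\lambda-\cL_{p,V})
 =\det\bigl(\xi-S(\rho\xi+\gamma)\bigr)
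 =\prod_j\xi_j-\prod_j(\rho\xi_j+\gamma).
\]
This does not depend on the order of the \(V_j\).
\end{proof}

\subsection{Necessity of the hypothesis}

\begin{lemma}\label{lem:necessary}
Let \(A\) be a circulant Metzler matrix with
\(\Lambda(A+V^\#)\geq\Lambda(A+V)\) for all \(V\). Then
\(b(t):=k(t)k(N-t)\) is nonincreasing for \(1\leq t\leq N/2\).
\end{lemma}

\begin{proof}
Let \(v(0)=0\) and \(v<0\) elsewhere. Second-order perturbation of the simple
top eigenvalue of the diagonal matrix \(v\) gives
\[
 \Lambda(A+Mv)=k(0)+\frac1M\sum_{y=1}^{N-1}\frac{b(y)}{|v(y)|}+O(M^{-2})
 \qquad(M\to\infty).
\]
Take \(v=v^\#\) with distinct values. If \(b(t)<b(t+1)\) with
\(t+1\leq N/2\), then exchanging \(v(t)\) and \(v(t+1)\) strictly increases
the sum. This contradicts the hypothesis for large \(M\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In both parts, sufficiency follows from Theorem~\ref{thm:main}. Replacing
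\(K(n)\) by \(K(-n)\) and \(p\) by \(-p\) transposes the operator. So for
necessity it is enough to consider the positive half-line.

(a) Suppose that \(K^+\) has the bell property. Fix \(n\geq2\) and take
\(N=2n\). As \(p\to+\infty\), the circulant of \(K^+\) satisfies
\(e^{pt}k(t)\to K(t)\) for \(1\leq t\leq N-1\). Hence
\[
 e^{pN}b(n)\to K(n)^2,\qquad e^{pN}b(n-1)\to K(n-1)K(n+1).
\]
Lemma~\ref{lem:necessary} gives \(K(n)^2\leq K(n-1)K(n+1)\).

(b) Suppose that \(K(n_0)>0\) for some \(n_0\geq2\). Write \(p=-s\) with
\(s>0\), and put
\[
 G(s)=\log\max_{n\geq1}n^2K(n)e^{sn}.
\]
This function is finite and piecewise linear, and \(G(s)\geq2s-C\) for some
constant \(C\). Its right derivative \(n(s)\) is an index at which the
maximum is attained. There are arbitrarily large \(s\) with
\(n(s)\leq e^{G(s)/8}\). Otherwise the positive function \(e^{-G/8}\) would
eventually have right derivative below \(-1/8\). For such \(s\), and
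\(n=n(s)\),
\[
 K_p(n)=n^{-2}e^{G(s)}\geq e^{3G(s)/4}\geq e^{-3C/4}e^{3s/2}.
\]
Since \(K_p(1)=K(1)e^s\), we have \(n\geq2\) once \(s\) is large.

Take \(N=2n\). By the choice of \(n\), for \(i\geq1\),
\[
 K_p(iN\pm1)\leq\frac{n^2}{(2ni-1)^2}K_p(n)\leq\frac4{9i^2}K_p(n).
\]
Also \(\sum_{i\geq1}4/(9i^2)<3/4\). The negative indices and the index \(1\)
contribute \(O(e^s)\) to \eqref{eq:periodized}. Thus, for large \(s\) as
above,
\[
 \max\{k(1),k(N-1)\}\leq\tfrac34K_p(n)+O(e^s)<K_p(n)\leq k(n).
\]
So \(b(1)<b(n)\), and \(K\) lacks the bell property by
Lemma~\ref{lem:necessary}.
\end{proof}

\subsection{Front speeds}

\begin{proof}[Proof of Corollary~\ref{cor:speeds}]
Part (a) follows from Theorem~\ref{thm:main} on dividing by \(p\) and taking
the infimum.

For (b), transposition gives \(\Lambda_p=\Lambda_{-p}\). So the proof of
Theorem~\ref{thm:sharp}(b) provides \(N\), \(V\) and \(p_0>0\) with
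\(\Lambda_{p_0}(V^\#)<\Lambda_{p_0}(V)\). We add a constant to \(V\) so that
\(p_0\) becomes the optimal tilt, a device also used in \cite{Nadin}. The
Collatz--Wielandt formula
\[
 \Lambda_p(V)=\inf_{\beta\in\R^N}\max_j e^{-\beta_j}(\cL_{p,V}e^\beta)_j
\]
is a partial infimum of a function that is convex in \((p,\beta)\). Hence
\(\Lambda_p(V)\) is convex in \(p\). Let \(\sigma p-C_0\) be a supporting line
at \(p_0\). For \(C>C_0\) we have \(\Lambda_p(V+C)>\sigma p\) for all \(p\).
Thus \(\Lambda_0(V+C)>0\) and \(c^*(V+C)\geq\sigma\). If \(C\) is close to
\(C_0\), then
\[
 c^*(V^\#+C)\leq\frac{\Lambda_{p_0}(V^\#)+C}{p_0}<\sigma .
\]

Part (c) follows by the same two arguments from
Theorem~\ref{thm:multi}(a) and (b), which are proved in
Section~\ref{sec:multi}.
\end{proof}

\subsection{The continuum limit}

\begin{proof}[Proof of Corollary~\ref{cor:continuum}]
We drop the constant \(-\int J\). Put \(Tu=\int J(z)e^{-pz}u(\cdot+z)\,dz\).
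This operator is compact on \(L^2(\R/\Z)\), because its Fourier multipliers
tend to zero. Let \(P_N\) be the orthogonal projection onto functions that
are constant on the cells \(C_j\) of length \(1/N\) centered at \(j/N\). Then
\(T_N=P_NTP_N\) converges to \(T\) in norm.

On step functions, \(T_N\) acts as the nonnegative circulant \(A_N\) with
\[
 k(t)=N\int_{C_0}\int_{C_0}\sum_{i\in\Z}
 \bigl(Je^{-p\,\cdot}\bigr)\Bigl(\frac tN+y-x+i\Bigr)\,dy\,dx .
\]
For \(1\leq t\leq N-1\) and almost all \(x,y\), the number \(t/N+y-x\) lies in
\((0,1)\). So each integrand satisfies \eqref{eq:lc} as a function of \(t\).
As in \eqref{eq:CS}, \(A_N\) is log-convex.

Let \(\mu_N\) be any step functions on these cells that converge uniformly to
a continuous function \(\mu\). We claim that \(\Lambda(A_N+\mu_N)\) converges
to the spectral bound \(\lambda\) of \(T+\mu\). On the orthogonal complement
of the step functions, \(T_N+\mu_N\) is multiplication by \(\mu_N\). Moreover
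\(\Lambda(A_N+\mu_N)\geq\max\mu_N\). Hence \(\Lambda(A_N+\mu_N)\) is the
spectral bound of \(T_N+\mu_N\). Upper semicontinuity of the spectrum gives
\(\limsup\Lambda(A_N+\mu_N)\leq\lambda\).

The essential spectrum of \(T+\mu\) is the range of \(\mu\), a real interval,
and the rest of the spectrum consists of isolated eigenvalues. If
\(\lambda=\max\mu\), the lower bound follows from
\(\Lambda(A_N+\mu_N)\geq\max\mu_N\). Otherwise \(\lambda\) is the real part of
an isolated eigenvalue, which is a limit of spectral points of \(T_N+\mu_N\)
\cite[Chapter~IV, \S3]{Kato}. This proves the claim.

Now take \(\mu_N=\mu(j/N)\) on \(C_j\). Let \(\mu^\downarrow\) be the
decreasing rearrangement of \(\mu\) on \([0,1]\). It is continuous, and
\(\mu^*(x)=\mu^\downarrow(2|x|)\), where \(|x|\) is the distance to \(\Z\).
The \(i\)th largest value of \(\mu_N\) is within \(\|\mu_N-\mu\|_\infty\) of
\(\mu^\downarrow(i/N)\). On \(C_{z_i}\) we have
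\(\bigl|2|x|-i/N\bigr|\leq2/N\). Therefore \(\mu_N^\#\to\mu^*\) uniformly.
Apply Corollary~\ref{cor:circulant} to \(A_N\) and let \(N\to\infty\).
\end{proof}

\section{Steiner rearrangement in higher dimensions}\label{sec:multi}

\subsection{Transverse tilts}

\begin{proof}[Proof of Theorem~\ref{thm:multi}\textup{(a)}]
By Lemma~\ref{lem:sort}, it suffices to treat one polarization in the first
coordinate, applied to all lines at once. Let \(x\mapsto\bar x\) be the
reflection, \(H\) the chosen half of the torus, and \(Z\) the set of fixed
sites. Since \(p_1=0\), the matrix \(L=\cL_{p,0}\) commutes with the
reflection.

Use as coordinates the even part of a function on \(H\cup Z\) and its odd
part on \(H\). Then \(L+V\) takes the form
\[
 \begin{pmatrix}L_{\rm even}+\frac12(V+\bar V)&\delta\\
 \delta&L_{\rm odd}+\frac12(V+\bar V)\end{pmatrix},
 \qquad \delta=\tfrac12(V-\bar V),
\]
where the off-diagonal blocks only couple the two coordinates at the same
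site of \(H\). Clearly \(L_{\rm even}\) is Metzler. So is
\(L_{\rm odd}(x,y)=L(x,y)-L(x,\bar y)\), because \(x\) and \(\bar y\) are not
neighbors when \(x,y\) are distinct sites of \(H\). Polarization replaces
\(\delta\) by \(|\delta|\) and changes nothing else. After a large multiple
of the identity is added, the new matrix is the entrywise absolute value of
the old one. Its spectral radius is therefore at least as large.
\end{proof}

\subsection{Tilts with a component along the axis}

\begin{proof}[Proof of Theorem~\ref{thm:multi}\textup{(b)}]
For \(\Omega\subset\T_{\mathbf N}\), let \(A_\Omega\) be the matrix on
\(\Omega\) that gives weight \(e^{\mp p_\nu}\) to each step \(\pm e_\nu\). If
\(V=0\) on \(\Omega\) and \(V=-M\) elsewhere, then
\(\Lambda_p(V)\to d\Lambda(A_\Omega)-2md\) as \(M\to\infty\). It is thus
enough to find a set whose Steiner rearrangement has a smaller value of
\(\Lambda(A_\Omega)\).

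We work in the plane \(x_3=\cdots=x_m=0\). Let \(\Omega\) have the following
rows:
\[
 \begin{array}{c|cccccc}
 x_2&0&1&2&3&4&5,\ldots,N_2-1\\ \hline
 \text{values of }x_1&\T_{N_1}&\{0,1\}&\{0\}&\{0,1\}&\T_{N_1}&\{0\}
 \end{array}
\]
Call rows \(0,1\) the first block and rows \(3,4\) the second block. Let
\(\Omega_i\) be obtained by reflecting the \(i\)th block under
\(x_1\mapsto-x_1\). The Steiner rearrangement of both \(\Omega_1\) and
\(\Omega_2\) is \(\Omega\). Let \(\chi,\chi_1,\chi_2\) be the characteristic
polynomials of \(A_\Omega,A_{\Omega_1},A_{\Omega_2}\).

Expand each determinant over families of disjoint directed cycles. A cycle
contributes minus its weight, and an uncovered site contributes \(\lambda\).
Since \(N_2\geq6\), the blocks are joined on both sides only through the
column \(x_1=0\). So a cycle is of one of three types: it has length two and
weight one; or it lies in a block; or it is \emph{long}, meaning that it goes
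once around the torus in direction \(\pm e_2\) and crosses both blocks. A
family contains at most one long cycle.

Reflecting a block and reversing the cycles inside it preserves all weights.
Hence the families without a long cycle make the same contribution
\(R(\lambda)\) to the three polynomials.

A long cycle going upward crosses the first block of \(\Omega\) from
\((0,0)\) to \((0,1)\) in one of three ways:
\begin{enumerate}
\item[(i)] by the vertical edge;
\item[(ii)] through \((1,0)\) and \((1,1)\);
\item[(iii)] through \((-1,0),(-2,0),\ldots,(1,0)\) and \((1,1)\).
\end{enumerate}
In (i) and (ii) the horizontal displacement is zero. The unused sites of the
block form a path, whose characteristic polynomial does not depend on \(p\).
In (iii) the horizontal displacement is \(-N_1\) and no site is unused. Apart
from the vertical weight, the block therefore contributes the factor
\(\alpha\) to an upward crossing and \(\beta\) to a downward crossing, where
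\[
 \alpha=P(\lambda)+e^{N_1p_1},\qquad\beta=P(\lambda)+e^{-N_1p_1}
\]
for some polynomial \(P\). For the second block, \(\alpha\) and \(\beta\) are
exchanged. Reflecting a block exchanges them as well. With
\(\theta=N_2p_2\), we obtain
\begin{align*}
 \chi&=R-(e^{-\theta}+e^\theta)\alpha\beta,\\
 \chi_1&=R-e^{-\theta}\beta^2-e^\theta\alpha^2,\\
 \chi_2&=R-e^{-\theta}\alpha^2-e^\theta\beta^2 .
\end{align*}
Consequently
\[
 \chi_1+\chi_2-2\chi=-8\cosh(N_2p_2)\sinh^2(N_1p_1)<0 .
\]
At \(\lambda=\Lambda(A_\Omega)\), one of the monic polynomials
\(\chi_1,\chi_2\) is therefore negative. It has a real root greater than
\(\Lambda(A_\Omega)\).
\end{proof}

\subsection{A single heterogeneous line}

Although \eqref{eq:multi} has only nearest-neighbor jumps, the next proof
uses the long-range theorem.

\begin{proof}[Proof of Theorem~\ref{thm:multi}\textup{(c)}]
Write \(\T_{\mathbf N}=\T_{N_1}\times Y\). Let the exceptional line be
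\(\T_{N_1}\times\{0\}\), and let \(v\) be the potential on it. Apart from
\(v\), the operator is \(A\otimes I+I\otimes B\), where
\(A=d(e^{-p_1}S+e^{p_1}S^{-1})\) and \(B\) is a symmetric Metzler matrix on
\(Y\). Let \(\beta_i\) and \(w_i\) be the eigenvalues and orthonormal
eigenvectors of the restriction of \(B\) to \(Y\setminus\{0\}\). Put
\(b=B(\cdot,0)\) on \(Y\setminus\{0\}\), and \(\lambda=\Lambda_p(V)\).

A proper principal submatrix of an irreducible Metzler matrix has a smaller
principal eigenvalue. Hence \(\lambda>\beta_i+2d\cosh p_1\) for all \(i\).
Eliminating the sites off the line from the eigenvalue equation gives
\(\Lambda(\widehat A+v)=\lambda\), where
\[
 \widehat A=A+B(0,0)+\sum_i\ip b{w_i}^2(\lambda-\beta_i-A)^{-1}.
\]
For \(\zeta>2d\cosh p_1\), define \(\rho\in(0,e^{-|p_1|})\) by
\(d(\rho+\rho^{-1})=\zeta\). Then
\[
 (\zeta-A)^{-1}=\frac1{d(\rho^{-1}-\rho)}\sum_{n\in\Z}\rho^{|n|}e^{-p_1n}S^n .
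\]
By \eqref{eq:CS}, \(\widehat A\) is a log-convex circulant.
Corollary~\ref{cor:circulant} provides \(u>0\) with
\((\widehat A+v^\#)u\geq\lambda u\). Extend \(u\) by solving
\(\cL_{p,V^\#}u=\lambda u\) off the line. The extension is nonnegative and
satisfies \(\cL_{p,V^\#}u\geq\lambda u\) everywhere. Hence
\(\Lambda_p(V^\#)\geq\lambda\).
\end{proof}

\begin{remark}[Nadin's question on axial tilts]\label{rem:nadin}
Nadin \cite[Section~1.4]{Nadin} asked whether successive Steiner
symmetrization of \(\mu\) in \(x_1,\ldots,x_m\) always increases the top
eigenvalue of \(\Delta+2\lambda\partial_1+\lambda^2+\mu\). It does not. On
\((\R/2\pi\Z)^2\), second-order perturbation theory shows that the top
eigenvalue for \(\mu=\varepsilon\cos(\xi\cdot x)\), with
\(\xi\in\Z^2\setminus\{0\}\), is
\[
 \lambda^2+\frac{\varepsilon^2}2\,
 \frac{|\xi|^2}{|\xi|^4+4\lambda^2\xi_1^2}+O(\varepsilon^3).
\]
Symmetrization in \(x_1\) turns \(\varepsilon\cos(x_1+x_2)\) into a translate
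of \(\varepsilon\cos x_1\), which symmetrization in \(x_2\) leaves unchanged.
The coefficient of \(\varepsilon^2\) passes from \(1/(4+4\lambda^2)\) to
\(1/(2+8\lambda^2)\). So the eigenvalue strictly decreases when
\(\lambda^2>1/2\) and \(\varepsilon>0\) is small.
\end{remark}

\end{document}
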